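\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Ordered Groups in Memoryless Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which objectives share a basic property of parity games: that both players can win without memory on finite graphs. We prove that every prefix-independent objective with this property agrees, on ultimately periodic plays, with an energy objective over a totally ordered group. This settles a conjecture of Kozachinskiy and gives the finite-graph counterpart of the theorem of Colcombet and Niwi\'nski. The result follows from a representation theorem for the cycles of any directed graph, which also applies to prefix-dependent and finite-memory objectives. Finally, we extend the polynomial-time solvability of parity games to all commutative prefix-independent memoryless objectives whose one-player games are tractable, and to some non-commutative ones.
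\end{abstract}

\section{Introduction}

In a parity game both players can win without memory \cite{EJ91}, and much of the work on solving these games starts from this fact. It underlies the winning cores of Vester \cite{Ves16}, which were proposed as a route to a polynomial-time algorithm. That question has since been answered by other means. A quasi-polynomial algorithm appeared in \cite{CJKLS17} and a polynomial one in \cite{Ope26}, with explicit bounds for parity and mean-payoff games in \cite{Com26}. We ask which other games are of the same kind. That is, which objectives let both players win without memory on every finite graph?

Gimbert and Zielonka \cite{GZ05} reduced this question to one-player games, and Aminof and Rubin \cite{AR17} gave conditions in terms of cycles. These results test a given objective, but they do not say what the objectives are. If infinite graphs are allowed, Colcombet and Niwi\'nski \cite{CN06} showed that parity objectives are the only prefix-independent examples. On finite graphs there are many more, beginning with mean payoff \cite{EM79}. Kozachinskiy \cite{Koz24} showed that weights in any totally ordered group, commutative or not, give an example. He conjectured that on periodic plays there are no other prefix-independent examples, and related the conjecture to an extension problem for orders on free groups.

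The main contribution of this paper is a proof of this conjecture. We start from two properties of the dominating sequences of \cite{Ves16}. The player who dominates a cycle does not change when the cycle is rotated, and a player who dominates two cycles dominates their concatenation. We prove that in any directed graph, every classification of cycles with these two properties is given by edge weights in an ordered group (Theorem~\ref{thm:main}).

For a graph with one vertex this is the conjecture (Theorem~\ref{thm:conj}). For general graphs it also describes prefix-dependent objectives, such as the one defining winning cores, and objectives for which a fixed finite memory suffices (Theorem~\ref{thm:general}). On infinite graphs the latter are the $\omega$-regular objectives \cite{BRV23}.

The proof first completes the walks of the graph to an ordered structure of cuts, as in the phase semantics of cyclic linear logic \cite{Yet90}. It then splits this structure along its idempotents, which we call levels. Decompositions of this kind are known in the commutative case \cite{FM08,Jen22}. The new difficulty is that an edge can carry one level to another, so the group cannot be built one level at a time. We instead define the order by recursion on the length of a word, using at each step the standard order of a wreath product.

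We also give two polynomial-time results. If the winner of a cycle does not depend on the order of its colors, then two-player games reduce to one-player games. Further, a leading layer of integer weights can be removed, which handles some non-commutative objectives. We do not obtain polynomial time for all ordered groups, and we do not improve the running time for parity games themselves.

Section 2 fixes notation and Section 3 states the representation theorem. Section 4 develops levels and Section 5 constructs the group. Section 6 derives the results on objectives, Section 7 gives the algorithms and Section 8 concludes.

\section{Preliminaries}

\subsection{Basic definitions}

We fix a finite or infinite set $C$ of colors.

\begin{definition}
A game is a tuple $(S,S_0,S_1,R)$, where $S$ is a finite set of states partitioned into $S_0$ and $S_1$, and $R\subseteq S\times C\times S$ is a finite set of transitions with at least one leaving each state.
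\end{definition}

Colors are on transitions, as in \cite{GZ05,CN06,Koz24}. A game with colored states is covered by giving each transition the color of its target.

Player $j$ chooses the transition at states in $S_j$. An \emph{objective} is a set $\Omega\subseteq C^\omega$. Player 0 wins a play if its color sequence is in $\Omega$, and player 1 wins it otherwise. The objective is \emph{prefix-independent} if $u\alpha\in\Omega\Leftrightarrow\alpha\in\Omega$ for all $u\in C^*$ and $\alpha\in C^\omega$. A \emph{lasso} is a sequence of the form $uv^\omega$. A strategy is \emph{memoryless} if its choice depends only on the current state.

\begin{definition}\label{def:memoryless}
An objective is memoryless if in every game there are a partition $S=W_0\cup W_1$ and memoryless strategies $\sigma_0,\sigma_1$ such that $\sigma_j$ wins for player $j$ from every state of $W_j$.
\end{definition}

For such an objective, a memoryless strategy wins from a state if and only if it wins against every memoryless reply. These plays are lassos. Thus two memoryless objectives with the same lassos have the same winning regions $W_j$ and the same winning memoryless strategies in every game.

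\subsection{Ordered groups}

An \emph{ordered group} is a group $G$ with a total order that is preserved by multiplication on both sides. Every free group can be ordered, see e.g.\ \cite{CR16}. We extend a map $\lambda:C\to G$ multiplicatively to $C^*$. The \emph{energy objective} $\Omega_\lambda$ contains $c_1c_2\ldots$ if the sequence $\lambda(c_1),\lambda(c_1c_2),\ldots$ has no infinite strictly decreasing subsequence.

\begin{proposition}[\cite{Koz24}]\label{prop:energy}
$\Omega_\lambda$ is prefix-independent and memoryless. It contains $uv^\omega$ if and only if $\lambda(v)\geq 1$.
\end{proposition}

\begin{proof}
Prefix-independence holds because left multiplication preserves the order. Consider a finite graph. If all its simple cycles have value $\geq1$, then so do all closed walks. The values at successive visits to a state then never decrease, so every play is in $\Omega_\lambda$. If all simple cycles have value $<1$, these values strictly decrease, so no play is in $\Omega_\lambda$. This gives the claim on lassos.

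It also shows that a player who controls all states wins exactly when he can reach a simple cycle of his sign, which he can do with one memoryless strategy. By \cite{GZ05}, an objective that is memoryless in the one-player games of both players is memoryless. \qed
\end{proof}

\begin{example}\label{ex:groups}
On lassos, $G=\Z$ gives mean-payoff objectives. Parity with colors $1,\ldots,n$ is obtained from $\Z^n$, ordered by the last non-zero coordinate, by mapping color $i$ to $(-1)^i$ times the $i$-th unit vector.

For a non-commutative example, take the pairs $(k,f)$ with $k\in\Z$ and $f:\Z\to\Z^2$ of finite support, multiplied by $(k,f)(k',f')=(k+k',f+f'(\cdot-k))$. A pair is positive if $k>0$, or if $k=0$ and the last non-zero value of $f$ is lexicographically positive. Let $C=\Z\times\{0,1\}$. Map $(k,j)$ to $(k,f)$, where $f$ is supported at $0$ with value $(0,1)$ if $j=0$ and $(-1,0)$ if $j=1$. We call the result the \emph{peak objective}.

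Here a cycle is decided by the sum of its weights $k$. If the sum is zero, player 1 wins exactly when a color with $j=1$ is read while the running sum is at its maximum. For $a=(1,0)$, $b=(-1,0)$ and $c=(0,1)$, player 0 wins $(abc)^\omega$ and player 1 wins $(acb)^\omega$. Hence no commutative group gives this objective.
\end{example}

\section{Dominating Cycles}

Let $D=(V,E)$ be a directed graph. It may be infinite and may have loops and parallel edges.

\begin{definition}
A dominance on $D$ is a partition of its non-empty closed walks into two possibly empty sets $P_0$ and $P_1$ such that for $j\in\{0,1\}$
\begin{enumerate}
\item[(D1)] if $uv\in P_j$ then $vu\in P_j$, and
\item[(D2)] if $u,v\in P_j$ start at the same vertex then $uv\in P_j$.
\end{enumerate}
The walks in $P_j$ are called $j$-dominating.
\end{definition}

We regard $C^+$ as the closed walks of a graph with one vertex. The following observation is known \cite{AR17,Koz24}.

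\begin{proposition}\label{prop:dominance}
Let $\Omega$ be prefix-independent and memoryless. Then $P_0=\{u\in C^+\mid u^\omega\in\Omega\}$ and $P_1=C^+\setminus P_0$ form a dominance.
\end{proposition}

\begin{proof}
(D1) follows from $(uv)^\omega=u(vu)^\omega$. For (D2), let player $1-j$ choose between loops $u$ and $v$ at one state. Both his memoryless strategies lose, so he loses every play, including $(uv)^\omega$. \qed
\end{proof}

For parity, these are the $j$-dominating sequences of \cite{Ves16}. We now state the main result.

\begin{theorem}\label{thm:main}
For every dominance on $D$ there are an ordered group $G$ and a map $\lambda:E\to G$ such that $\lambda(u)>1$ for all $u\in P_0$ and $\lambda(u)<1$ for all $u\in P_1$.
\end{theorem}

One cannot obtain $G$ by embedding the monoid of walks, taken up to equal behaviour in all contexts. For parity the product in this monoid is the maximum, which does not cancel. The proof identifies what each edge absorbs in this way, and then restores the lost information.

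For Sections 4 and 5 we fix a dominance. We add the empty walk $\varepsilon$ at each vertex to $P_0$, which preserves (D1) and (D2). We also assume that $D$ has a vertex $o$ with an edge to every other vertex, since adding such a vertex creates no non-empty closed walk.

\section{Levels}

\subsection{Cuts}

For a set $X$ of walks from $p$ to $q$ let
$$X^\perp=\{v\mid v\text{ is a walk from $q$ to $p$ and }uv\in P_1\text{ for all }u\in X\}.$$
We call $X$ a \emph{cut} from $p$ to $q$ if $X=X^{\perp\perp}$. The endpoints are part of the cut, and $\leq$ denotes inclusion of cuts with the same endpoints. Write $X\circ Y$ for the set of concatenations. The product of cuts with matching endpoints is $xy=(x\circ y)^{\perp\perp}$. For a walk $u$ let $[u]=\{u\}^{\perp\perp}$, and at each vertex let $1=[\varepsilon]$.

\begin{lemma}\label{lem:cuts}
The product is associative and monotone, with identities $1$, and $[uv]=[u][v]$. The cuts from $p$ to $q$ are totally ordered, and $\perp$ is an order-reversing involution. For cuts $x$ from $p$ to $q$ and $y$ from $q$ to $p$,
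\begin{equation}\label{eq:dual}
xy<1\iff y\leq x^\perp\iff yx<1.
\end{equation}
A closed walk $u$ is in $P_0$ if and only if $[u]\geq1$.
\end{lemma}

\begin{proof}
By (D1), the conditions $Y\subseteq X^\perp$, $X\circ Y\subseteq P_1$ and $X\subseteq Y^\perp$ are equivalent. Hence $\perp\perp$ is a closure operator, the cuts are the sets $X^\perp$, and $\perp$ is an order-reversing involution on them. A walk $w$ lies in $(X\circ Y)^\perp$ if and only if $Y\circ\{w\}\subseteq X^\perp$, and also if and only if $\{w\}\circ X\subseteq Y^\perp$. So $(X\circ Y)^\perp$ does not change when $X$ or $Y$ is replaced by its closure. This gives the claims on the product.

Suppose that $\{v\}^\perp$ and $\{v'\}^\perp$ are incomparable, for two walks $v,v'$ from $q$ to $p$. Then there are $u,u'$ with $uv,u'v'\in P_1$ and $uv',u'v\in P_0$. The walk $(uv)(u'v')$ is in $P_1$, while its rotation $(vu')(v'u)$ is in $P_0$, a contradiction. Thus the sets $\{v\}^\perp$ form a chain. Every cut is an intersection of such sets, so the cuts form a chain too.

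Let $N=\{\varepsilon\}^\perp$ be the cut of all 1-dominating walks at $p$, so that $1=N^\perp$. Let $z$ be a cut from $p$ to $p$. If $z$ contains some $u\in P_0$, then $\{u\}^\perp\subseteq N$ by (D2), and so $z\geq[u]\geq1$. Otherwise $\varepsilon\notin z$, and so $z<1$. Hence $z<1$ if and only if $z\subseteq N$. Since $N$ is a cut, it contains a set exactly when it contains its closure. The last two claims follow. \qed
\end{proof}

\subsection{Levels and approximate inverses}

A \emph{level} at $p$ is a cut $d$ from $p$ to $p$ with $d\geq1$ and $dd=d$. It is \emph{dense} if $d^\perp d^\perp=d^\perp$. We put $\hat d=d^\perp$ if $d$ is dense and $\hat d=d$ otherwise. For a cut $x$ let
$$\ell(x)=(xx^\perp)^\perp,\qquad r(x)=(x^\perp x)^\perp.$$
The next lemma shows that these measure what $x$ absorbs on each side.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item $\ell(x)$ is the largest cut $b$ with $bx\leq x$, and $r(x)$ is the largest cut $b$ with $xb\leq x$. Both are levels, $\ell(x)x=x=xr(x)$, and $\ell(x)^\perp x=x\,r(x)^\perp$.
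\item For a level $d$ we have $dd^\perp=d^\perp d=d^\perp<1$.
\item Let $e<d$ be levels, $y\in\{e,e^\perp\}$ and $z\in\{d,d^\perp\}$. Then $yz=zy=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (\ref{eq:dual}), $bx\leq x$ is equivalent to $bxx^\perp<1$, and hence to $b\leq\ell(x)$. The cuts $b$ with $bx\leq x$ include $1$ and are closed under products. So the largest one is a level and fixes $x$. The argument for $r(x)$ is symmetric. Both sides of the last identity equal $xx^\perp x$.

2. If $bd\leq d$ then $b\leq bd\leq d$. Hence $\ell(d)=d$, and likewise $r(d)=d$. This says that $dd^\perp=d^\perp d=d^\perp$, and $dd^\perp<1$ by (\ref{eq:dual}).

3. We have $d\leq de\leq dd=d$. As $d>e$, (\ref{eq:dual}) gives $de^\perp\geq1$. Hence $de^\perp=dde^\perp\geq d$, and equality holds because $e^\perp<1$. The products in the other order are symmetric. For $z=d^\perp$, multiply these identities by $d^\perp$ and use part 2. \qed
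\end{proof}

By part 2 the map $d\mapsto\hat d$ is injective. For the next two lemmas fix a cut $x$ from $p$ to $q$ and put
$$e=\ell(x),\qquad f=r(x),\qquad \bar x=(e^\perp x)^\perp=(xf^\perp)^\perp.$$
We call $x$ \emph{open} if $e^\perp x=x$.

\begin{lemma}\label{lem:inverse}
If $x$ is open, then $x\bar x=e^\perp$, $\bar xx=f^\perp$, and $e$ and $f$ are dense. Otherwise $x\bar x=e$ and $\bar xx=f$.
\end{lemma}

\begin{proof}
If $x$ is open then $\bar x=x^\perp$, which gives the two products. Further, $e^\perp e^\perp=e^\perp xx^\perp=xx^\perp=e^\perp$, and symmetrically for $f$.

Otherwise $e^\perp x<x$, so $\bar x>x^\perp$ and $x\bar x\geq1$. Hence $x\bar x=ex\bar x\geq e$. The definition of $\bar x$ gives $e^\perp x\bar x<1$, so $x\bar x\leq e$. The argument for $\bar xx$ is symmetric. \qed
\end{proof}

We now show that $x$ carries each level at or above $e$ to a level at $q$, and is exactly invertible there.

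\begin{lemma}\label{lem:transport}
There is an order isomorphism $d\mapsto d'$ from the levels $d\geq e$ at $p$ onto the levels $d'\geq f$ at $q$ such that $dx=xd'$ and $d^\perp x=xd'^\perp$. The level $d$ is dense if and only if $d'$ is dense. Moreover,
$$\hat dx=x\hat d',\qquad \hat d'\bar x=\bar x\hat d,\qquad \hat dx\bar x=\hat d,\qquad \hat d'\bar xx=\hat d'.$$
\end{lemma}

\begin{proof}
Map $e$ to $f$, and for $d>e$ let $d'=\bar xdx$. Such a level $d$ absorbs $x\bar x$ on both sides, by Lemmas \ref{lem:levels} and \ref{lem:inverse}. Hence $d'$ is idempotent. It satisfies $d'\geq1$ by (\ref{eq:dual}), because $dx\bar x=d\geq1$. Also $xd'=dx>x$, so $d'>f$. Symmetrically, $d'\mapsto xd'\bar x$ maps levels above $f$ to levels above $e$. The two maps are monotone and inverse to each other.

Let $z=dx=xd'$. We claim that $\ell(z)=d$ and $r(z)=d'$. For $d=e$ this holds by definition. For $d>e$ we have $dz=z$ and $z\bar x=d$, so $bz\leq z$ implies $b\leq bd\leq d$. The claim for $r(z)$ is symmetric. Lemma \ref{lem:levels} now gives $d^\perp z=zd'^\perp$, that is, $d^\perp x=xd'^\perp$.

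If $x$ is open and $d=e$, then $d$ and $d'$ are both dense. In all other cases $d^\perp x\bar x=d^\perp$ and $\bar xxd'^\perp=d'^\perp$. If $d$ is dense, it follows that
$$d'^\perp d'^\perp=\bar xxd'^\perp d'^\perp=\bar xd^\perp d^\perp x=\bar xd^\perp x=d'^\perp.$$
The converse is symmetric. Thus $\hat dx=x\hat d'$. In every case, Lemmas \ref{lem:levels} and \ref{lem:inverse} show that $\hat d$ absorbs $x\bar x$ and $\hat d'$ absorbs $\bar xx$, on both sides. Finally, $\hat d'\bar x=\bar xx\hat d'\bar x=\bar x\hat dx\bar x=\bar x\hat d$. \qed
\end{proof}

\subsection{Lifting words}

A \emph{letter} is an edge $c$ or its formal reverse $c^{-1}$. A \emph{word} is a sequence of letters with matching endpoints. It is \emph{closed} if it ends where it starts, and its reverse is written $g^{-1}$. For an edge $c$ let $[c^{-1}]=\overline{[c]}$. For a word $g$ let $[g]$ be the product of the cuts of its letters. An edge $c$ is \emph{open} if $[c]$ is open.

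The \emph{threshold} of a letter is $e_c=\ell([c])$ for an edge and $e_{c^{-1}}=r([c])$ for its reverse. For a letter $a$, Lemma \ref{lem:transport} gives an order isomorphism $d\mapsto d\cdot a$ from the levels $\geq e_a$ onto the levels $\geq e_{a^{-1}}$. The maps of $a$ and $a^{-1}$ are mutually inverse.

A word $g$ \emph{lifts} from a level $d$ if the maps of its letters can be applied in turn, starting at $d$. We write $d\cdot g$ for the final level. By induction on $g$, with $d'=d\cdot g$,
\begin{equation}\label{eq:lift}
\hat d[g]=[g]\hat d',\qquad \hat d[g][g^{-1}]=\hat d,\qquad [g^{-1}]\hat d[g]=\hat d'.
\end{equation}
A step of the lift is \emph{critical} if it reads a letter $a$ at level $e_a$. The reverse of a critical step is critical.

\begin{lemma}\label{lem:least}
Every non-empty word $g$ has a least level $e_g$ from which it lifts. This lift has a critical step. The word lifts from every higher level, with no critical step.
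\end{lemma}

\begin{proof}
Let $g=ah$ and use induction. If $h$ is empty or $e_h\leq e_{a^{-1}}$, then $e_g=e_a$ and the first step is critical. Otherwise $e_g=e_h\cdot a^{-1}$ and the lift of $h$ has a critical step. The last claim holds because all the maps are strictly increasing. \qed
\end{proof}

\subsection{The sign of a word at a level}

Let $g$ be a closed word that lifts from $d$. Define $\sgn_d(g)$ to be $+1$, $0$ or $-1$ according to whether $z=\hat d[g]$ is greater than, equal to or less than $\hat d$.

Note that $dz=z$. If $z\geq1$ then $z\geq d\geq\hat d$. If $z<1$ then $dz<1$, so $z\leq d^\perp\leq\hat d$. Therefore
\begin{equation}\label{eq:sign}
\text{if }\sgn_d(g)\neq0,\text{ then }\quad\sgn_d(g)=+1\iff\hat d[g]\geq1.
\end{equation}
We call two signs \emph{opposite} if one is $+1$ and the other is $-1$.

\begin{lemma}\label{lem:sign}
Let $g$ and $h$ be closed words. The following hold whenever the indicated lifts exist.
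\begin{enumerate}
\item If $\sgn_d(g)=0$ then $d\cdot g=d$.
\item If $\sgn_d(g)$ and $\sgn_{d\cdot g}(h)$ are not opposite, then $\sgn_d(gh)$ is the sign of their sum.
\item Deleting a factor $aa^{-1}$ from $g$ does not change $\sgn_d(g)$.
\item $\sgn_d(aga^{-1})=\sgn_{d\cdot a}(g)$.
\item If $e<d$ then $\sgn_d(g)\in\{0,\sgn_e(g)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In parts 1 and 2 let $d'=d\cdot g$.

1. By (\ref{eq:lift}) we have $\hat d=[g]\hat d'$ and $\hat d'=[g^{-1}]\hat d$. Hence $\hat d\hat d'=\hat d$ and $\hat d'\hat d=\hat d'$. These cuts commute by Lemma \ref{lem:levels}, so $\hat d=\hat d'$ and $d=d'$.

2. Left multiplication by $[g]$ maps $\hat d'[h]$ and $\hat d'$ to $\hat d[gh]$ and $\hat d[g]$. Left multiplication by $[g^{-1}]$ maps them back. Both maps are monotone, so $\hat d[gh]$ compares with $\hat d[g]$ exactly as $\hat d'[h]$ compares with $\hat d'$.

3. This follows from (\ref{eq:lift}).

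4. Let $f=d\cdot a$, $y=\hat f[g]$ and $z=\hat d[aga^{-1}]$. By (\ref{eq:lift}),
$$z=[a]y[a^{-1}],\qquad y[a^{-1}][a]=y,\qquad [a^{-1}]z[a]=y.$$
The first two identities and (\ref{eq:dual}) give $z\geq1\Leftrightarrow y\geq1$. Since $[a]\hat f[a^{-1}]=\hat d$ and $[a^{-1}]\hat d[a]=\hat f$, we also have $z=\hat d\Leftrightarrow y=\hat f$. Now apply (\ref{eq:sign}).

5. Left multiplication by $\hat d$ maps $\hat e[g]$ and $\hat e$ to $\hat d[g]$ and $\hat d$. \qed
\end{proof}

Next we show that the sign at the least level determines who dominates a closed walk, up to a simple rule for ties.

\begin{lemma}\label{lem:walks}
Let $u$ be a non-empty closed walk and $d=e_u$. Then $u\in P_0$ if and only if either $\sgn_d(u)=+1$, or $\sgn_d(u)=0$ and no critical step reads an open edge.
\end{lemma}

\begin{proof}
Write $u=u_1cu_2$ with $c$ read in a critical step. By Lemma \ref{lem:transport}, $d[u_1]=[u_1]e_c$ and $d^\perp[u_1]=[u_1]e_c^\perp$. Hence $d[u]=[u]$. If $c$ is open, then also $d^\perp[u]=[u]$ and $d$ is dense.

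Suppose that $d$ is not dense, or that some critical step reads an open edge. Then $\hat d[u]=[u]$. If the sign is non-zero, the claim follows from (\ref{eq:sign}) and Lemma \ref{lem:cuts}. If it is zero, then $[u]=\hat d$. This is $d\geq1$ in the first case, where no critical step is open, and $d^\perp<1$ in the second.

It remains to consider a dense $d$ with no open critical step. Then every step, reading an edge $c$ at a level $f$, satisfies $f[c][c^{-1}]=f$. Hence $[u][u^{-1}]=d[u][u^{-1}]=d$.

If $[u]\geq1$, then $d^\perp[u]\geq d^\perp$ and the sign is non-negative. If $[u]<1$, then $d[u]<1$ gives $[u]\leq d^\perp$. A non-negative sign would now imply $d^\perp\leq d^\perp[u]\leq[u]\leq d^\perp$, so $[u]=d^\perp[u]$. Multiplying by $[u^{-1}]$ would give $d=d^\perp$, which is impossible. So the sign is $-1$. \qed
\end{proof}

\section{Constructing the Group}

Let $F$ be the free group on $E$. Map $F$ to the lexicographically ordered group $\Z^2$ by sending open edges to $(-1,0)$ and all other edges to $(0,1)$. Order $F$ first by this image and then by any group order of $F$. This makes $F$ an ordered group. A non-empty product of edges is less than $1$ if it contains an open edge, and greater than $1$ otherwise.

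Consider the lift of a word $g$ from $d$. Its \emph{trace} $\tr_d(g)\in F$ is the product of the letters read in critical steps. The \emph{position} of a non-critical step is the trace of the prefix before it. For $t\in F$, the \emph{piece} $g|t$ is the sequence of letters read in the non-critical steps with position $t$. All but finitely many pieces are empty.

\begin{lemma}\label{lem:pieces}
If $g$ is closed and $\tr_d(g)=1$, then every piece $g|t$ is a closed word. For $t=1$ it is based at the start of $g$. Otherwise it is based at the target of the last letter of the reduced form of $t$.
\end{lemma}

\begin{proof}
The traces of the prefixes describe a closed walk from $1$ in the Cayley graph of $F$, which is a tree. If this walk leaves $t$ by a letter $a$, then its next return to $t$ is by $a^{-1}$. At that moment $g$ is back at the vertex of $D$ from which it left. So the parts of $g|t$ fit together. For $t\neq1$, the first arrival is by the last letter of $t$ and the final departure is by its reverse. For $t=1$, the piece starts and ends where $g$ does. \qed
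\end{proof}

We now give every closed word $g$ a \emph{value} $\val(g)\in\{+1,0,-1\}$. Empty words have value $0$. Otherwise lift $g$ from $d=e_g$ and use the first applicable rule.
\begin{enumerate}
\item[(V1)] If $\sgn_d(g)\neq0$, the value is $\sgn_d(g)$.
\item[(V2)] If $\tr_d(g)\neq1$, the value is $+1$ when $\tr_d(g)>1$ and $-1$ otherwise.
\item[(V3)] The value is $\val(g|t)$ for the largest $t\in F$ for which this is non-zero, and $0$ if there is no such $t$.
\end{enumerate}
The lift has a critical step, so the pieces are shorter than $g$ and the recursion is well-founded. The next lemma lets us compare several words at a common level.

\begin{lemma}\label{lem:any}
The rules (V1)--(V3) return $\val(g)$ at every level $d$ from which $g$ lifts.
\end{lemma}

\begin{proof}
This is clear for empty $g$, so let $d>e_g$. If $\sgn_d(g)\neq0$, it equals $\sgn_{e_g}(g)=\val(g)$ by Lemma \ref{lem:sign}(5). Otherwise (V3) applies with the single piece $g|1=g$, because there is no critical step. \qed
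\end{proof}

\begin{proposition}\label{prop:value}
Let $g$ and $h$ be closed words at the same vertex.
\begin{enumerate}
\item If $\val(g)$ and $\val(h)$ are not opposite, then $\val(gh)$ is the sign of their sum.
\item Deleting a factor $aa^{-1}$ from $g$ does not change its value.
\item $\val(aga^{-1})=\val(g)$ for every letter $a$ ending at the start of $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each part is by induction on length and uses Lemma \ref{lem:any}.

1. Assume that both values are non-negative, as the other case is symmetric. We may assume that $gh$ is non-empty. Let $d=e_{gh}$. By (V1), $\sgn_d(g)$ and $\sgn_{d\cdot g}(h)$ are non-negative. If one is $+1$, then that word has value $+1$, and so does $gh$ by Lemma \ref{lem:sign}(2).

Otherwise $d\cdot g=d$ and $\sgn_d(gh)=0$. By (V2), both factors of $\tr_d(gh)=\tr_d(g)\tr_d(h)$ are at least $1$. If one exceeds $1$, then that word and $gh$ have value $+1$.

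Otherwise $(gh)|t=(g|t)(h|t)$ for all $t$. The two factors have the same base by Lemma \ref{lem:pieces}, and their product is shorter than $gh$. By induction, $(gh)|t$ has value $0$ whenever both factors do. If this holds for all $t$, then $g$, $h$ and $gh$ have value $0$. If not, take the largest $t$ where it fails. By (V3), both factors at $t$ have non-negative value, and one has value $+1$. So $g$ or $h$ has value $+1$. By induction $(gh)|t$ has value $+1$, and hence so does $gh$.

2. Let $g'$ be the shortened word, and lift both words from $e_g$. Their signs agree by Lemma \ref{lem:sign}(3). The two deleted steps are both critical or both non-critical, so the traces agree too. Suppose that (V3) applies. If the steps are critical, the words have the same pieces. Otherwise just one piece changes, by the deletion of $aa^{-1}$. That piece is shorter than $g$, so induction applies.

3. Lift $aga^{-1}$ from its least level $d$, and lift $g$ from $d\cdot a$. The signs agree by Lemma \ref{lem:sign}(4), so assume that they are $0$. By Lemma \ref{lem:sign}(1), the last step of the longer lift is then the reverse of its first step.

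If this step is critical, the two traces are conjugate and so compare with $1$ in the same way. When they equal $1$ we have $(aga^{-1})|at=g|t$ for all $t$. The map $t\mapsto at$ preserves the order of $F$, so the values agree.

If the step is not critical, the traces are equal and $g$ contains a critical step. When (V3) applies, the pieces agree except that $(aga^{-1})|1=a(g|1)a^{-1}$. As $g|1$ is shorter than $g$, induction applies. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:main}]
The closed words at $o$, taken up to cancellation of factors $aa^{-1}$, form a group $\Pi$. By Proposition \ref{prop:value}(2), $\val$ is defined on $\Pi$. Since $\val(gg^{-1})=0$, part 1 gives $\val(g^{-1})=-\val(g)$.

Parts 1 and 3 now show that the elements of value $0$ form a normal subgroup $H$, and that $\val$ is constant on its cosets. The elements of value $+1$ are closed under products and conjugation. Thus $G=\Pi/H$ is an ordered group, with $g>h$ if $\val(gh^{-1})=+1$.

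Choose a word $t_p$ from $o$ to each vertex $p$. For an edge $c$ from $p$ to $q$, let $\lambda(c)$ be the class of $t_pct_q^{-1}$. For a non-empty closed walk $u$ at $p$, the element $\lambda(u)$ is the class of $t_put_p^{-1}$, which has value $\val(u)$ by part 3. The trace of $u$ at its least level is a non-empty product of edges, so $\val(u)$ is decided by (V1) or (V2). By Lemma \ref{lem:walks} and the choice of the order on $F$, it is $+1$ if $u\in P_0$ and $-1$ if $u\in P_1$. \qed
\end{proof}

\section{Memoryless Objectives}

\subsection{Prefix-independent objectives}

We can now prove the conjecture of \cite{Koz24}.

\begin{theorem}\label{thm:conj}
A set of lassos is the set of lassos of some prefix-independent memoryless objective if and only if it is the set of lassos of some energy objective $\Omega_\lambda$ over an ordered group. The map $\lambda$ can be chosen with $\lambda(u)\neq1$ for all $u\in C^+$.
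\end{theorem}

\begin{proof}
$(\Leftarrow)$ This is Proposition \ref{prop:energy}.

$(\Rightarrow)$ Apply Theorem \ref{thm:main} to the dominance of Proposition \ref{prop:dominance}. Then $uv^\omega\in\Omega$ if and only if $v\in P_0$, which holds if and only if $\lambda(v)\geq1$. \qed
\end{proof}

By Section 2.1, the two objectives have the same winning regions and the same winning memoryless strategies in every game.

\subsection{Potentials and winning cores}

Theorem \ref{thm:conj} makes arguments about energy levels available for every prefix-independent memoryless objective. We illustrate this with winning cores. Let $A_j$ be the set of states from which player $j$ can force the color sequence to be a concatenation of words in $P_j$. For parity, the second claim below is Theorem 1 of \cite{Ves16}.

\begin{corollary}
Let $\Omega$ and $\lambda$ be as in Theorem \ref{thm:conj}, and let $\sigma_0$ be a memoryless strategy winning from $W_0$. There is $\varphi:W_0\to G$ with $\varphi(s)\leq\lambda(c)\varphi(t)$ for every transition $(s,c,t)$ from $W_0$ allowed by $\sigma_0$. Moreover, $A_0$ is empty if and only if $W_0$ is empty. The symmetric statements hold for player 1.
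\end{corollary}

\begin{proof}
Let $\varphi(s)$ be the least $\lambda$-value of a finite, possibly empty, path from $s$ allowed by $\sigma_0$. It exists because all allowed cycles in $W_0$ have value greater than $1$, and it satisfies the inequalities.

A minimizing path ends in a state $t$ with $\varphi(t)=1$. Every non-empty allowed path from $t$ is therefore 0-dominating. Cutting a play from $t$ at the visits to a recurring state shows that $t\in A_0$.

Conversely, a play that splits into 0-dominating words has two cut points at the same state. So it contains a 0-dominating closed walk. This cannot happen from $W_1$ against a winning memoryless strategy of player 1. Hence $A_0\subseteq W_0$. \qed
\end{proof}

\subsection{Prefix-dependent objectives and finite memory}

The objective that defines winning cores is not prefix-independent. We now remove that assumption, and also allow memory in the sense of \cite{BLORV22}. Let $M$ be a finite deterministic automaton over $C$, and let $m(u)$ be its state after $u$. An \emph{$M$-strategy} depends only on the current state of the game and on $m(u)$, where $u$ is the color sequence so far. An objective is \emph{$M$-determined} if Definition \ref{def:memoryless} holds with $M$-strategies. Memoryless objectives are the case where $M$ has one state.

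Let $\rho(u)$ be the set of lassos $\alpha$ with $u\alpha\in\Omega$. Let $D_\Omega$ have the vertices $q(u)=(m(u),\rho(u))$, with one edge from $q(u)$ to $q(uc)$ for each color $c$. Every lasso can be written as $uv^\omega$ with $m(uv)=m(u)$, so the following theorem describes all lassos. Its first two parts are familiar, see e.g.\ \cite{BRV23,BCRV22}.

\begin{theorem}\label{thm:general}
Let $\Omega$ be $M$-determined. There is a labelling $\lambda$ of the edges of $D_\Omega$ in an ordered group such that for all $u\in C^*$ and $v\in C^+$ with $m(uv)=m(u)$:
\begin{enumerate}
\item $\rho(u)$ and $\rho(uv)$ are comparable under inclusion.
\item If they differ, then $uv^\omega\in\Omega$ if and only if $\rho(u)\subset\rho(uv)$.
\item If they are equal, then $uv^\omega\in\Omega$ if and only if the closed walk that reads $v$ from $q(u)$ has label greater than $1$.
\end{enumerate}
\end{theorem}

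\begin{proof}
We use games in which only one state $s$ offers a choice. The memory is $m(u)$ at every visit to $s$, so an $M$-strategy always makes the same choice.

1. Suppose that $\alpha\in\rho(u)\setminus\rho(uv)$ and $\beta\in\rho(uv)\setminus\rho(u)$. Let paths colored $u$ and $uv$ lead to $s$, where player 0 chooses between the lassos $\alpha$ and $\beta$. He can win from the start of either path, but no single $M$-strategy wins from both. This is a contradiction.

2. Let $\alpha\in\rho(uv)\setminus\rho(u)$. Let a path colored $u$ lead to $s$, where player 0 chooses between a loop colored $v$ and the lasso $\alpha$. He can win with $uv\alpha$, so some $M$-strategy wins. As $u\alpha\notin\Omega$, we get $uv^\omega\in\Omega$. If instead $\alpha\in\rho(u)\setminus\rho(uv)$, give $s$ to player 1 to obtain $uv^\omega\notin\Omega$.

3. Put the closed walk that reads $v$ from $q(u)$ in $P_0$ if $v^\omega\in\rho(u)$, and in $P_1$ otherwise. (D1) follows from $u(v_1v_2)^\omega=uv_1(v_2v_1)^\omega$. For (D2), take two closed walks $v,v'\in P_j$ at $q(u)$. Let a path colored $u$ lead to $s$, where player $1-j$ chooses between loops $v$ and $v'$. All his $M$-strategies lose, so player $j$ wins every play, including $u(vv')^\omega$. Thus we have a dominance on $D_\Omega$, and Theorem \ref{thm:main} gives $\lambda$. \qed
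\end{proof}

If both players have optimal memoryless strategies for a preference relation in the sense of \cite{GZ05}, then every upward closed set of sequences is a memoryless objective. So the theorem applies to each threshold of such a relation.

\section{Polynomial-Time Algorithms}

In this section $\Omega$ is prefix-independent and memoryless, and a game has $n$ states.

\subsection{Commutative objectives}

We call $\Omega$ \emph{commutative} if membership in $P_0$ depends only on how often each color occurs. We use the fact that values and optimal memoryless strategies of mean-payoff games can be computed in polynomial time \cite{Ope26}, see \cite[Theorem 1]{Com26}. The algorithm below needs no description of the group.

\begin{theorem}
If $\Omega$ is commutative, then games with objective $\Omega$ can be solved in polynomial time given an oracle for the winning regions of one-player games. The polynomial does not depend on $\Omega$.
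\end{theorem}

\begin{proof}
Let $K\subseteq\mathbb{R}^R$ consist of the weight functions that give weight at least $1$ to each 0-dominating simple cycle and at most $-1$ to each 1-dominating one. Suppose that $K$ is empty. By Farkas' lemma, some non-empty multiset of 0-dominating cycles uses each transition exactly as often as some multiset of 1-dominating cycles. Concatenating their colors gives a word in $P_0$ and a word in $P_1$ with the same color counts. This contradicts commutativity, so $K\neq\emptyset$.

Given rational weights $w$, solve the mean-payoff game. Let $U_0$ contain the states of non-negative value and $U_1$ the others. The optimal strategy $\sigma_j$ keeps the play in $U_j$. The cycles it allows there have non-negative weight for $j=0$ and negative weight for $j=1$. Use the oracle to test whether each $\sigma_j$ wins from $U_j$ for $\Omega$. If both do, the game is solved.

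Otherwise player $1-j$ wins against $\sigma_j$ from some state of $U_j$. Using the oracle, fix his transitions one state at a time so that he still wins. This yields a $(1-j)$-dominating simple cycle in $U_j$ allowed by $\sigma_j$. Its inequality in the definition of $K$ is violated by $w$.

We have thus either solved the game or separated $w$ from $K$. The inequalities have coefficients in $\{0,1,-1\}$. For such a non-empty polyhedron, the ellipsoid method finds a point in polynomial time from a separation oracle \cite[Theorem 6.4.1]{GLS88}. At a point of $K$ the test succeeds, if it has not done so earlier. \qed
\end{proof}

\subsection{Removing a layer of weights}

We need the following special case of the search in \cite[Section 6]{Ope26}, as presented in \cite[Sections 4--6]{Com26}.

\begin{proposition}[\cite{Ope26,Com26}]\label{prop:search}
Given $n$ and $B$, a deterministic algorithm queries points $x\in\mathbb{Q}^n$, receives a sign for each coordinate, and returns a point $x^*$ in time polynomial in $n$ and $\log B$. It has the following guarantee for all $h\in\{+1,-1\}$, all sets $I$ of coordinates and all integers $a_i\in[-B,B]$, $i\in I$. If every query $x$ received the sign $h$ at each $i$ that maximizes $a_i-hx_i$ over $I$, then $hx^*_i\geq a_i$ for all $i\in I$.
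\end{proposition}

Let $w:C\to\Z$ be such that words of positive weight are 0-dominating and words of negative weight are 1-dominating. A game is \emph{balanced} if there is $x\in\mathbb{Q}^S$ with $w(c)+x_t-x_s=0$ for every transition $(s,c,t)$.

\begin{theorem}\label{thm:layer}
Solving games with objective $\Omega$ reduces in polynomial time to solving balanced games with objective $\Omega$, when the weights are given in binary.
\end{theorem}

\begin{proof}
For a query $x$, consider the game in which a transition $(s,c,t)$ with $w(c)+x_t-x_s\neq0$ ends the play. Player 0 then wins if this number is positive, and player 1 wins if it is negative. Infinite plays are decided by $\Omega$. Removing the states from which a player can force a finite win leaves a balanced game. So we can solve this game, and we answer $+1$ on the winning region of player 0 and $-1$ elsewhere.

Let $\sigma_0$ be a memoryless strategy winning from $W_0$ in the original game. The cycles it allows in $W_0$ have non-negative weight. For $s\in W_0$ let $y_s$ be the least weight of an allowed finite path from $s$. Then $-nL\leq y_s\leq0$, where $L$ bounds the absolute values of the weights. Suppose that $s$ maximizes $y_s-x_s$ over $W_0$. Every allowed transition $(s,c,t)$ satisfies
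$$w(c)+x_t-x_s\ \geq\ (y_s-x_s)-(y_t-x_t)\ \geq\ 0,$$
and if the left side is zero then $t$ is a maximizer too. Hence $\sigma_0$ wins the modified game from $s$, and $s$ receives the sign $+1$.

Proposition \ref{prop:search} with $B=nL+1$ and $a_s=y_s+B$ gives $x^*_s\geq1$ on $W_0$. Symmetrically, $x^*_s\leq-1$ on $W_1$. \qed
\end{proof}

For example, a balanced game with the peak objective is a parity game. The running sum at $s$ is $-x_s$ up to a constant, so a transition $(s,(k,j),t)$ can be given priority $2i+j$, where $i$ is the rank of $-x_s$ among the distinct values. Thus these non-commutative games are solvable in polynomial time.

\section{Concluding Remarks}

We have shown that on finite graphs every prefix-independent memoryless objective behaves as an energy objective over an ordered group. Ordered groups also decide the cycles of prefix-dependent and finite-memory objectives whenever the residual does not change.

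The question answered for parity games now has a concrete general form: can energy games over an arbitrary ordered group be solved in polynomial time, given a solver for their one-player games? Theorem \ref{thm:layer} can be iterated a fixed number of times, but the degree of the polynomial grows with each layer. We leave the general case open.

\end{document}
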